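\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title[Real cocycles of distal minimal flows]{Real cocycles of distal minimal flows without commutativity or recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{strth*}{Structure theorem}
\newtheorem*{decth*}{Decomposition theorem}
\newtheorem*{tmath*}{Topological Mackey action}
\newtheorem*{plath*}{Planar counterexample}
\newtheorem*{cor*}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
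\newcommand{\D}{\mathcal D}
\newcommand{\oc}{\bar{\mathcal O}}

\begin{document}\allowdisplaybreaks\frenchspacing

\begin{abstract}
We determine the structure of all continuous real cocycles of distal minimal compact metric flows with a compactly generated acting group.
Up to cohomology, every non-trivial cocycle arises from a transitive cocycle of a factor by a Rokhlin extension and a positive change of time.
This removes both the commutativity of the group and the recurrence of the cocycle from a theorem of Greschonig.
The prolongations of the skew product form a continuous compact decomposition, and the resulting Mackey actions are exactly the time changes of distal minimal $\R$-flows.
For an arbitrary minimal flow such a decomposition exists after an almost one-to-one extension.
Examples show that neither distality nor compact generation can be omitted, and that the decomposition fails for recurrent $\R^2$-valued cocycles of distal minimal homeomorphisms.
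\end{abstract}

\maketitle

\section{Introduction and main results}

A recurrent real cocycle of a minimal rotation is a coboundary or has a transitive skew product.
This dichotomy goes back to Gottschalk and Hedlund \cite{GH} and was completed by Lema\'nczyk and Mentzen \cite{LM}.
Over rotations, recurrent vector valued cocycles are regular as well \cite{At,Me,GrHa,Ku}.
Over distal flows the dichotomy fails, and Greschonig described how it fails, first for homeomorphisms \cite{Gr1} and then for compactly generated Abelian groups \cite{Gr2}.
He proved that a recurrent real cocycle which is not a coboundary comes from a perturbed Rokhlin skew product, and that its prolongations carry a compact minimal Mackey action.
Later he treated a class of point-distal flows under additional hypotheses \cite{Gr3}.
For general flows there is the generic Mackey action of Golodets and Kulagin \cite{GK}, whose phase space need not be Hausdorff.

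Here we prove the structure theorem for \emph{every} real cocycle of a distal minimal flow of \emph{any} compactly generated group, with a positive change of time as the perturbation.
We also construct a compact minimal Mackey action without distality, and we show that the theory does not extend to $\R^2$-valued cocycles.
To our knowledge, no such structure theorem was available for non-Abelian acting groups.

Let $T$ be a Hausdorff topological group.
It is \emph{compactly generated} if $T=\bigcup_n S^n$ for a compact symmetric set $S\ni\mathbf 1_T$, and in that case we fix such a set.
A \emph{flow} $(X,T)$ is a jointly continuous action on a compact metric space $(X,d)$.
It is \emph{minimal} if all orbits are dense, and \emph{distal} if $\inf_\tau d(\tau x,\tau y)>0$ whenever $x\neq y$.
A \emph{homomorphism} is a continuous equivariant surjection.
It is \emph{almost one-to-one} if the points which are alone in their fibres are dense.
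An almost one-to-one extension of a minimal flow is minimal, since each non-empty closed invariant set contains all these points.

Let $\A$ be a closed subgroup of some $\R^n$.
A \emph{cocycle} is a continuous map $f:T\times X\to\A$ with $f(\sigma\tau,x)=f(\sigma,\tau x)+f(\tau,x)$.
A \emph{coboundary} has the form $b(\tau x)-b(x)$ with $b$ continuous, and cocycles differing by a coboundary are \emph{cohomologous}.
The \emph{skew product} is the action $(x,a)\mapsto(\tau x,a+f(\tau,x))$ on $X\times\A$.
It commutes with the translations $R_c(x,a)=(x,a-c)$, and we write $\oc_f(x,a)$ for its orbit closures.
Put
\[
\Gamma_f=\overline{\{(x,\tau x,f(\tau,x)):x\in X,\ \tau\in T\}}\subset X\times X\times\A .
\]
The \emph{prolongation} of $(x,a)$ is $\D_f(x,a)=\{(y,a+c):(x,y,c)\in\Gamma_f\}$.
If $h$ is a cocycle of a factor $\pi(X,T)$, then $h\circ\pi$ denotes its lift to $X$.
By compactness, $\Gamma_h$ is the image of $\Gamma_{h\circ\pi}$ under $\pi\times\pi\times\mathrm{id}$.

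We need the following form of the topological ergodic decomposition \cite{Gl2,AkGl}.

\begin{fact}\label{fact:gen}
Let $\{u_\tau\}$ be a family of continuous maps from $X$ to a second countable space $Z$, and let $\Gamma$ be the closure of the union of their graphs.
For a residual set of $x\in X$, the fibre of $\Gamma$ over $x$ is the closure of $\{u_\tau(x)\}$.
\end{fact}

\begin{proof}
For $U$ in a countable base of $Z$ let $G_U=\bigcup_\tau u_\tau^{-1}(U)$, and let $x$ avoid the boundaries of these open sets.
If $(x,z)\in\Gamma$ and $z\in U$, then $x\in\overline{G_U}$, so $x\in G_U$.
\end{proof}

We call $x$, and also each point $(x,a)$, \emph{generic} for $f$ if $\oc_f(x,0)=\D_f(x,0)$.
The generic points form an invariant residual set.
The next lemma is known for Abelian $T$ (cf. \cite{At,LM,Gr2}).

\begin{lemma}\label{lem:basic}
Let $f$ be an $\A$-valued cocycle of a minimal flow $(X,T)$.
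\begin{enumerate}
\item[(i)] If $(x,y,a)\in\Gamma_f$, then $\Gamma_f$ contains $(y,x,-a)$ and $(\sigma x,\tau y,a+f(\tau,y)-f(\sigma,x))$ for all $\sigma,\tau\in T$.
\item[(ii)] If $(x,y,a)\in\Gamma_f$ and $(x',a')\in\oc_f(x,0)$, then $(x',y,a-a')\in\Gamma_f$.
\item[(iii)] The set $E(f)=\{a:(x,x,a)\in\Gamma_f\}$ is a closed subgroup independent of $x$.
The skew product has a dense orbit if and only if $E(f)=\A$, and then every generic point has a dense orbit.
\item[(iv)] If $C\subset\A\setminus E(f)$ is compact, there is $\delta>0$ such that $d(x,\tau x)\leq\delta$ implies $f(\tau,x)\notin C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two maps in (i) are continuous and preserve the set whose closure is $\Gamma_f$.
Letting $(\sigma x,f(\sigma,x))$ tend to $(x',a')$ gives (ii).
By (i) the closed set $\{x:(x,x,a)\in\Gamma_f\}$ is invariant, so it is empty or equal to $X$.
Applying (ii) at a generic point shows that $E(f)$ is a group.
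If $E(f)=\A$ and $x$ is generic, then $\oc_f(x,0)$ contains $\{x\}\times\A$ and hence equals $X\times\A$; the converse is clear.
Assertion (iv) follows by compactness.
\end{proof}

We call $f$ \emph{transitive} if $E(f)=\A$.
For $T=\Z$ it is \emph{recurrent} if the skew product has no wandering open set.

\begin{defi}
A cocycle $f$ has a \emph{fork} if there are points $z',z''\in\D_f(z)$ with $z''\notin\D_f(z')$.
\end{defi}

In this case the prolongations do not form a partition, since $\D_f(z)$ and $\D_f(z')$ meet and differ.
Nor are they continuous in the \emph{Fell topology} \cite{Fe}, the compact metrisable topology on the closed subsets of $X\times\A$ generated by the conditions of meeting an open set and of missing a compact set.
Indeed, continuity would give generic points $z_n\to z$ and points $z_n',z_n''\in\oc_f(z_n)$ tending to $z',z''$, and then $z''\in\D_f(z')$ by Lemma \ref{lem:basic}(ii).

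\begin{defi}
Let $H$ be a closed subgroup of $\R$, let $h:T\times W\to H$ be a cocycle of a minimal flow, and let $(M,\phi)$ be an $H$-flow.
The \emph{Rokhlin extension} $W\times_hM$ (cf. \cite{LL,Gr2}) is the space $W\times M$ with the action
\[
\tau(w,m)=(\tau w,\phi^{h(\tau,w)}m).
\]
If $H$ is $\Z$ or $\R$, a \emph{positive cocycle} of $(M,\phi)$ is a cocycle
\[
V(t,m)=\int_0^tv(\phi^sm)\,ds
\]
with $v:M\to(0,\infty)$ continuous.
For $H=\Z$ the integral stands for $\sum_{0\leq s<t}$, or for $-\sum_{t\leq s<0}$ if $t<0$.
For $H=\R$ the flow $\psi$ defined by $\psi^{V(t,m)}m=\phi^tm$ is a \emph{time change} of $\phi$.
\end{defi}

Suppose that $h$ is transitive, let $g$ be a cocycle of $(M,\phi)$, and put $f(\tau,(w,m))=g(h(\tau,w),m)$.
If $w$ is generic for $h$, then $\oc_f((w,m),0)$ contains $((w',\phi^tm),g(t,m))$ for all $w'$ and $t$.
Consequently
\begin{equation}\label{eq:rok}
\Gamma_f=\{((w,m),(w',m'),a):w,w'\in W,\ (m,m',a)\in\Gamma_g\}.
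\end{equation}
If $W$ and $M$ are distal and minimal, then $W\times_hM$ is distal with a dense orbit, hence minimal.
If $T=\Z$ and $H=\R$, then $f$ is recurrent, because a dense orbit in $W\times\R$ returns infinitely often to each neighbourhood of its initial point.

Two examples explain the hypotheses which we have to keep.

\begin{example}[Compact generation]\label{ex:cg}
Let the group $T$ of finitely supported sequences act on $X=\{0,1\}^\N$ by addition modulo $2$.
This flow is minimal and equicontinuous.
Let $d_j$ alternate between $1$ and $3/2$, put $a_j=a_1+\dots+a_{j-1}+d_j$, and define $f(\tau,x)=\sum_ja_j((\tau x)_j-x_j)$.
Since $|f(\tau,x)|\geq1$ for $\tau\neq\mathbf 1_T$, we have $1/2\notin E(f)$.
Changing an initial block $1^{j-1}0$ into $0^{j-1}1$ gives the value $d_j$.
Thus $(0^\infty,1)$ and $(0^\infty,3/2)$ lie in $\D_f(1^\infty,0)$, and $f$ has a fork.
\end{example}

\begin{example}[Distality]\label{ex:pd}
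Let $h$ be a transitive real cocycle of an irrational rotation of $\T$ with a point $w$ such that $|h(n,w)|\to\infty$ as $|n|\to\infty$ (see \cite{Be,FL}).
Let $(M,\phi)$ be the suspension of a Sturmian shift.
It is an almost one-to-one extension of a minimal linear flow on $\T^2$, and some fibre contains points $m\neq m'$ with $d(\phi^tm,\phi^tm')\to0$ as $|t|\to\infty$.
In $\T\times_hM$ identify the $n$-th iterates of $(w,m)$ and $(w,m')$ for each $n\in\Z$.
Their distances tend to zero, so this relation is closed.
The quotient $X$ is an almost one-to-one extension of the distal minimal flow $\T\times_h\T^2$, and the lift $f$ of $h$ to $X$ is recurrent.
Choose $w'$ outside the orbit of $w$.
By \eqref{eq:rok} with $g(t,m)=t$, the points $((w',m),0)$ and $((w',m'),0)$ lie in $\D_f((w,m),0)$, but neither lies in the prolongation of the other.
So $f$ has a fork.
\end{example}

Our main result says that no further hypothesis is needed.

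\begin{strth*}
Let $(X,T)$ be a distal minimal flow of a compactly generated group, and let $f:T\times X\to\R$ be a cocycle which is not a coboundary.
Then there exist a group $H\in\{\Z,\R\}$, a factor $(W,T)=\pi(X,T)$ with a transitive cocycle $h:T\times W\to H$, a distal minimal $H$-flow $(M,\phi)$ with a positive cocycle $V$, and continuous maps $p:X\to M$ and $b:X\to\R$ with the following properties.
The map $(\pi,p)$ is a homomorphism of $X$ onto $W\times_hM$, and for all $\tau\in T$, $x\in X$, $s\in\R$ we have
\begin{gather}
f(\tau,x)=V(h(\tau,\pi x),p(x))+b(\tau x)-b(x),\label{eq:main}\\
\D_f(x,s)=\{(y,s+V(t,p(x))+b(y)-b(x)):t\in H,\ p(y)=\phi^tp(x)\}.\label{eq:prol}
\end{gather}
If $H=\Z$, then $W$ is finite.
\end{strth*}

The proof occupies Section 2.

\begin{remark}
This contains the structure theorem of \cite{Gr2}.
Suppose that $T$ is Abelian and $H=\Z$.
The average $\chi(\tau)$ of $h(\tau,\cdot)$ over $W$ is a homomorphism, and $h-\chi$ is bounded because $h(\tau,\sigma w)-h(\tau,w)=h(\sigma,\tau w)-h(\sigma,w)$.
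Hence $\chi\neq0$, and for large $C$ we have $f>1$ on the replete semigroup $\{\chi>C\}$.
Thus recurrence in the sense of \cite{Gr2} forces $H=\R$.
The perturbation of \cite{Gr2} is then $V(t,m)-t$, and the identity for prolongations stated there is the case $t=0$ of \eqref{eq:prol}.
\end{remark}

\begin{decth*}
Let $f$ be an unbounded real cocycle of a minimal flow $(X,T)$ of a compactly generated group.
\begin{enumerate}
\item[(i)] If $(X,T)$ is distal, the prolongations are the fibres of a continuous open map $P$ from $X\times\R$ onto a compact metric space $N$, and the translations induce a minimal $\R$-flow on $N$.
In particular, the prolongations form a Fell continuous and Fell compact partition.
\item[(ii)] Without distality, the same conclusions hold for the lift of $f$ to a suitable almost one-to-one extension of $(X,T)$.
\end{enumerate}
\end{decth*}

Example \ref{ex:pd} shows that the extension in (ii) cannot be avoided.
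Following \cite{Gr2}, we call the flow on $N$ the topological Mackey action.
For the cocycles considered there, its relation to a time change of $M$ is implicit in the proofs.

\begin{tmath*}
The Mackey actions of unbounded real cocycles of distal minimal flows of compactly generated groups are, up to isomorphism, exactly the time changes of distal minimal $\R$-flows.
Each of them occurs for a recurrent cocycle of a distal minimal homeomorphism.
\end{tmath*}

In contrast to the case of rotations, the restriction to real values is essential.
We prove the following in Section 3.

\begin{plath*}
There is a distal minimal homeomorphism with a recurrent $\R^2$-valued cocycle whose prolongations neither form a partition nor depend continuously on the point.
\end{plath*}

\begin{proof}[Proof of the decomposition theorem and of the statement on Mackey actions]
For (i) apply the structure theorem.
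Let $N$ be the orbit space of the skew product of $V$ on $M\times\R$, and put $P(x,s)=[p(x),s-b(x)]$.
This map is continuous, and it is open because $p$ is open (Fact \ref{fact:distal}).
By \eqref{eq:prol} its fibres are the prolongations.
The translations satisfy $R_{V(t,m)}[m,0]=[\phi^tm,0]$.

If $H=\R$, then $m\mapsto[m,0]$ identifies $N$ with $M$, and the induced flow is the time change given by $V$.
If $H=\Z$, it is the special flow over $(M,\phi)$ with roof $v$.
This is the time change of the distal minimal unit suspension by the function $(m,u)\mapsto\varepsilon+6u(1-u)(v(m)-\varepsilon)$, where $0\leq u\leq 1$ and $\varepsilon=\min v$.
In both cases $N$ is compact metric and minimal.
The injection $n\mapsto P^{-1}(n)$ is Fell continuous, since $P$ preserves open sets and compact sets.

Conversely, let $V$ be a positive cocycle of a distal minimal $\R$-flow $M$, and let $h$ be a transitive real cocycle of an irrational rotation.
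By \eqref{eq:rok}, the Mackey action of the recurrent cocycle $V(h(n,w),m)$ of $\T\times_hM$ is the time change given by $V$.

For (ii) we adapt Veech's hyperspace construction \cite{Ve}.
Let $N$ be the Fell closure of $\{\oc_f(z):z\text{ generic}\}$, and let $Z^*=\{(z,C):z\in C\in N\}$.
If $z$ is generic and $z_n\to z$, then $\oc_f(z_n)\to\oc_f(z)$, because every cluster point of this sequence lies between $\oc_f(z)$ and $\D_f(z)$.
Orbits of generic points consist of generic points, so the pairs $(z,\oc_f(z))$ with $z$ generic are dense in $Z^*$.
It follows that a generic point belongs to only one member of $N$.
Hence the compact space
\[
X^*=\{(x,C):(x,0)\in C\in N\},\qquad\tau(x,C)=(\tau x,R_{f(\tau,x)}C),
\]
is an almost one-to-one extension of $X$.
The map $(x,C,s)\mapsto((x,s),R_{-s}C)$ identifies the skew product of the lifted cocycle with $Z^*$, where $T$ acts on the first coordinate only.

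The invariant map $P(z,C)=C$ is continuous, and it is open by the definition of the Fell topology.
Thus each prolongation lies in one fibre.
Over a dense subset of $N$ the fibres are orbit closures.
By openness and Lemma \ref{lem:basic}(ii), any two points of any fibre therefore lie in each other's prolongation.

To see that $P$ is onto, we must show $\emptyset\notin N$.
If a closed set $\{x:\sup_\tau f(\tau,x)\leq n\}$ had interior, then $f$ would be bounded above by minimality, and so bounded since $f(\tau^{-1},\tau x)=-f(\tau,x)$.
The same applies to $-f$.
Hence $f(\cdot,x)$ is unbounded in both directions for a dense set of $x$.
For these $x$ the orbit of every $(x,s)$ meets the compact set $X\times[0,B]$, where $B=\max_{S\times X}|f|$.
Passing to limits, every member of $N$ meets this set.
Finally, the preimage of a closed translation invariant subset of $N$ has the form $X'\times\R$ with $X'\subset X^*$ closed and invariant, so $N$ is minimal.
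\end{proof}

For many groups, among them the discrete Kazhdan groups and the finitely generated torsion groups, the classical dichotomy now follows for all cocycles.

\begin{cor*}
Let $T$ be compactly generated, and suppose that no open subgroup of finite index has a non-zero continuous homomorphism to $\R$.
Then every real cocycle of a minimal equicontinuous $T$-flow is transitive or a coboundary.
\end{cor*}

\begin{proof}
Apply the structure theorem to a cocycle which is neither.
If $W$ were finite, $h$ would give a non-zero homomorphism of a stabiliser.
Hence $H=\R$, and $M$ is not a point by \eqref{eq:prol}.
For small $c>0$ the distances $d(m,\phi^tm)$ with $c\leq|t|\leq2c$ are thus bounded away from zero.
Give $W$ an invariant metric.
As $W\times_hM$ is equicontinuous, there is $\delta>0$ such that for $d(w,w')\leq\delta$ the number $|h(\tau,w)-h(\tau,w')|$ never lies in $[c,2c]$, and is less than $c$ for $\tau\in S$.
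By induction on word length it is always less than $c$.

Let $U$ be a $\delta$-chain component of $W$, let $T'$ be its stabiliser, and let $\mu$ be the invariant probability measure of $W$.
The oscillation of $h(\tau,\cdot)$ on $U$ is bounded uniformly in $\tau$, and the homomorphism $\tau\mapsto\int_Uh(\tau,\cdot)\,d\mu$ vanishes on $T'$.
So $h$ is bounded on $T'\times U$, contradicting its transitivity.
\end{proof}

\section{Proof of the structure theorem}

We first replace $f$ by a transitive cocycle of a factor which is bounded on the same pieces of orbits.
Then we describe the lift of this cocycle to $X$, and finally we recover $f$ from the lift.
Averaging over the connected fibres of the Furstenberg tower is the method of \cite{Gr2}, and Propositions \ref{prop:lift} and \ref{prop:pert} are modelled on constructions of that paper.
The main new step is Lemma \ref{lem:zero}, which replaces the dichotomy for recurrent cocycles of Abelian isometric flows.

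\begin{fact}[\cite{Fu,Gl1,dVr}]\label{fact:distal}
Factors and products of distal flows are distal, and every orbit closure in a distal flow is minimal.
A homomorphism $\pi:X\to W$ of distal minimal flows is open.
It has a relatively invariant measure, that is, a weak-$*$ continuous family of probability measures $\mu_w$ on the fibres $\pi^{-1}(w)$ with $\tau\mu_w=\mu_{\tau w}$.
\end{fact}

Thus a real cocycle $f$ of $X$ has an \emph{average} $\int f(\tau,\cdot)\,d\mu_w$, which is a cocycle of $W$.

\begin{fact}[\cite{Fu,MW}]\label{fact:tower}
Let $(X,T)$ be a distal minimal flow of a compactly generated group.
There is a tower of factors $X_\xi$, $1\leq\xi\leq\eta$, such that $X_1$ is equicontinuous, $X_\eta=X$, each $X_{\xi+1}\to X_\xi$ is an isometric extension, $X_\xi$ is the inverse limit of its predecessors at limit ordinals, and all maps $X_\xi\to X_\zeta$ with $1\leq\zeta<\xi$ have connected fibres.
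\end{fact}

This is Furstenberg's tower of maximal isometric extensions.
By \cite[Theorem 3.7]{MW}, the map from $X$ onto the maximal isometric extension within $X$ of any factor has connected fibres, provided that $T$ is generated by every open neighbourhood of some compact set.
Decreasing intersections and images of these fibres give the remaining cases, as in \cite{Gr2}.
The only property of isometric extensions which we use is that the restrictions of the elements of $T$ to any one fibre are equicontinuous.

\begin{defi}
For real cocycles $f,k$ of $(X,T)$ we write $f\preceq k$ if, for every $x\in X$, the function $f(\cdot,x)$ is bounded on each subset of $T$ on which $k(\cdot,x)$ is bounded.
We write $f\asymp k$ if also $k\preceq f$.
\end{defi}

This is a variant of the relative triviality of \cite{Gr2}.
The relation $\asymp$ is an equivalence relation and persists under lifting to extensions.
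Adding a coboundary to a cocycle, or multiplying it by a non-zero constant, does not change its class.

\begin{lemma}\label{lem:conn}
Let $\pi:X\to W$ be a homomorphism of distal minimal flows with connected fibres, and let $f$ be a real cocycle of $X$ with average $h$.
Let $c,\delta>0$ be such that $d(x,\tau x)\leq\delta$ implies $|f(\tau,x)|\neq c$.
If $T$ is equicontinuous on each fibre, or if all fibres have diameter at most $\delta/3$, then $f\asymp h\circ\pi$.
\end{lemma}

\begin{proof}
Otherwise there are $x\in X$ and $\tau_n\in T$ such that one of the sequences $f(\tau_n,x)$ and $h(\tau_n,\pi x)$ converges, while the other tends to infinity in modulus.
Let $L$ be the fibre of $x$.
After passing to a subsequence, the terms of the convergent sequence differ by less than $c$, and $d(\tau_ny,\tau_1y)\leq\delta$ for all $y\in L$ and all $n$.
For the latter use the Arzel\`a--Ascoli theorem in the first case, and a convergent subsequence of $\tau_nx$ in the second.

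The function $u_n(y)=f(\tau_n,y)-f(\tau_1,y)=f(\tau_n\tau_1^{-1},\tau_1y)$ maps $L$ onto an interval which omits $\pm c$.
This interval contains both $u_n(x)$ and the mean value $h(\tau_n,\pi x)-h(\tau_1,\pi x)$.
One of these numbers lies in $(-c,c)$, hence both do, a contradiction.
\end{proof}

\begin{lemma}\label{lem:zero}
Let $(W,T)$ be a minimal equicontinuous flow of a compactly generated group on a totally disconnected space, and let $h$ be a non-transitive real cocycle.
Then there is a finite factor $\kappa(W,T)$ with a real cocycle $h'$ such that $h\asymp h'\circ\kappa$.
\end{lemma}

\begin{proof}
Start from an invariant metric, and let $d(w,w')$ be the infimum of those $\varepsilon$ for which an $\varepsilon$-chain joins $w$ to $w'$.
This is a compatible invariant ultrametric, and its closed balls of any fixed positive radius form a finite factor.
As $E(h)$ is discrete, we can fix $c>0$ with $E(h)\cap[c,2c]=\emptyset$.
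Choose $B\geq6c$ with $|h|\leq B$ on $S\times W$, and $\delta>0$ such that
\begin{align}
d(w,\tau w)\leq\delta&\ \Longrightarrow\ |h(\tau,w)|\notin[c,2c],\label{eq:gap}\\
d(w,w')\leq\delta,\ s\in S&\ \Longrightarrow\ |h(s,w)-h(s,w')|\leq c.\label{eq:gen}
\end{align}

\emph{Step 1: approximate kernels.}
Write $\sigma\sim_w\tau$ if $d(\sigma w,\tau w)\leq\delta$ and $|h(\sigma,w)-h(\tau,w)|<c$.
The last difference is $h(\sigma\tau^{-1},\tau w)$, so by \eqref{eq:gap} the condition ``$<c$'' may be replaced by ``$\leq2c$''.
Hence $\sim_w$ is an equivalence relation, and by \eqref{eq:gen} it is invariant under left multiplication.
Its classes are therefore the left cosets of the subgroup
\[
K_w=\{\tau\in T:d(w,\tau w)\leq\delta,\ |h(\tau,w)|<c\}.
\]
Since $\sigma\sim_w\tau$ also means $\sigma\tau^{-1}\in K_{\tau w}$, we have $K_{\tau w}=\tau K_w\tau^{-1}$.
(These groups form a uniformly recurrent subgroup in the sense of \cite{GW}.)
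Again by \eqref{eq:gap},
\begin{equation}\label{eq:loc}
d(w,w')\leq\delta,\ |h(\tau,w)-h(\tau,w')|\leq c\ \Longrightarrow\ (\tau\in K_w\Leftrightarrow\tau\in K_{w'}).
\end{equation}
In particular, the intersection of $K_w$ with a compact set is locally constant in $w$.

For fixed $w$, give $T$ the pseudometric $\rho_w(\sigma,\tau)=\min\{n\geq0:\tau\in S^n\sigma K_w\}$, and call $h(\tau,w)$ the \emph{height} of $\tau$.
Right multiplication by $\sigma$ carries $\rho_{\sigma w}$ to $\rho_w$ and shifts the corresponding heights by a constant.
A \emph{path} is a finite sequence with $\tau_{i+1}\in S\tau_i$; each step changes the height by at most $B$.
Let $q$ be the number of closed $\delta$-balls.
The definition of $\sim_w$ gives the following packing bound.
\begin{enumerate}
\item[(P)] At most $q(1+\ell/c)$ pairwise inequivalent elements have their heights in a given interval of length $\ell$.
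\end{enumerate}

\emph{Step 2: there is $r\geq1$ such that $|h(\tau,w)|\leq2B$ implies $\tau\in S^rK_w$.}
For positive integers $k,L$, a \emph{$(k,L)$-crossing} at $w$ with level $t\in\R$ consists of $k$ paths at pairwise $\rho_w$-distance greater than $L$, each containing an element of height less than $t-L$ and an element of height greater than $t+L$.
Each of the paths has an element with height in $[t,t+B]$, so $k\leq q(1+B/c)$ by (P).

Suppose that the assertion fails.
Then for arbitrarily large $n$ there are $w\in W$ and a path $\tau_0=\mathbf 1_T,\dots,\tau_n$ with $\rho_w(\tau_i,\tau_j)=|i-j|$ and $|h(\tau_n,w)|\leq3B$.
By (P), the number $A=\max_i|h(\tau_i,w)|$ tends to infinity with $n$.
Let it be attained at the index $j$.
If $A>3B+LB+2L$, then $L<j<n-L$, and the paths $\tau_0,\dots,\tau_{j-L}$ and $\tau_{j+L},\dots,\tau_n$ form a $(2,L)$-crossing with level $\pm(A-LB+3B)/2$.
So $(2,L)$-crossings exist for every $L$.

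Fix $L$ and one such crossing.
The inequality $\rho_w(\sigma,\tau)>L$ means that $K_w$ misses the compact set $\sigma^{-1}S^L\tau$.
Hence the same two paths form a $(2,L)$-crossing at every point of a non-empty open set, and finitely many translates of this set cover $W$.
Right multiplication now gives an integer $J$ such that, for every $w$ and $\tau$, the set $S^J\tau$ contains a $(2,L)$-crossing at $w$.

Assume that $(k,L')$-crossings exist for every $L'$, and take one with level $t$ and $L'\geq L+J+(J+1)B$.
Choose $\tau$ on its first path with height in $[t,t+B]$, and replace this path by a $(2,L)$-crossing inside $S^J\tau$.
The level $t'$ of the latter satisfies $|t'-t|\leq(J+1)B$, and its paths have distance greater than $L'-J$ from the other $k-1$ paths.
We obtain a $(k+1,L)$-crossing with level $t'$.
As $L$ was arbitrary, induction gives crossings with any number of paths, contradicting the bound on $k$.

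\emph{Step 3: comparison of nearby points.}
Choose $0<\delta'\leq\delta$ such that $d(w,w')\leq\delta'$ implies $|h(\tau,w)-h(\tau,w')|\leq c$ for all $\tau\in S^{3r}$.
We claim that
\begin{equation}\label{eq:common}
d(w,w')\leq\delta',\ |h(\tau,w)|\leq2B\ \Longrightarrow\ \tau\in S^r(K_w\cap K_{w'}).
\end{equation}
We use induction on the length of $\tau=s_n\cdots s_1$, for all pairs $w,w'$ at once.
The case $n\leq1$ is trivial.
Let $n\geq2$, put $a_i=h(s_i\cdots s_1,w)$, and assume $a_n\geq0$, the other sign being symmetric.
The least $i\geq1$ with $a_i\geq a_n-2B$ satisfies $i<n$ and $a_i\leq B$.
Hence $|a_i|\leq2B$ and $|a_n-a_i|\leq2B$.

The induction hypothesis applies to $\tau'=s_i\cdots s_1$ at $(w,w')$ and to $\tau''=s_n\cdots s_{i+1}$ at $(\tau'w,\tau'w')$.
With $K=K_w\cap K_{w'}$ it gives $\tau'\in S^rK$ and $\tau''\in S^r\tau'K\tau'^{-1}$.
Thus $\tau\in\sigma'K$ for some $\sigma'\in S^{2r}$.
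By Step 2 also $\tau\in\sigma K_w$ for some $\sigma\in S^r$.
Then $\sigma^{-1}\sigma'\in K_w\cap S^{3r}\subset K$ by \eqref{eq:loc}, so $\tau\in\sigma K$.
This proves \eqref{eq:common}.
As $\tau\sim_w\sigma$ and $\tau\sim_{w'}\sigma$, its hypotheses imply $|h(\tau,w)-h(\tau,w')|\leq3c$.

\emph{Step 4: averaging.}
A path from $\mathbf 1_T$ to an arbitrary $\tau$ can be cut into at most $1+|h(\tau,w)|/B$ pieces, each with a total change of height at most $2B$ in modulus.
Indeed, while the remaining change exceeds $2B$ in modulus, cut at the first moment when the height has advanced by at least $B$ in the required direction.
Applying Step 3 to every piece, we find for $d(w,w')\leq\delta'$ that
\[
|h(\tau,w)-h(\tau,w')|\leq3c\,(1+|h(\tau,w)|/B)\leq3c+|h(\tau,w)|/2 .
\]
Let $\kappa$ map $W$ onto the set of closed $\delta'$-balls, and let $h'$ be the average of $h$.
Then $|h-h'\circ\kappa|\leq3c+|h|/2$, and so $h\asymp h'\circ\kappa$.
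\end{proof}

\begin{proposition}\label{prop:desc}
Let $f$ be a real cocycle of a distal minimal flow $(X,T)$ of a compactly generated group.
There are $H\in\{\{0\},\Z,\R\}$ and a factor $(W,T)=\pi(X,T)$ with a transitive $H$-valued cocycle $h$ such that $f\asymp h\circ\pi$.
If $H\neq\R$, then $W$ is finite.
\end{proposition}

\begin{proof}
Suppose that no transitive $\R$-valued cocycle of a factor has a lift equivalent to $f$.
In the tower of Fact \ref{fact:tower}, let $\xi\geq1$ be least such that some cocycle $f'$ of $X_\xi$ has a lift equivalent to $f$.
As $f'$ is not transitive, Lemma \ref{lem:basic}(iv) provides $c$ and $\delta$ as in Lemma \ref{lem:conn}.
If $\xi=\zeta+1$ with $\zeta\geq1$, that lemma applies to $X_\xi\to X_\zeta$.
If $\xi$ is a limit ordinal, it applies for every sufficiently large $\zeta<\xi$, since the fibres then have diameter at most $\delta/3$.
Hence $\xi=1$.

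Now apply Lemma \ref{lem:conn} to the map from $X_1$ onto its space of connected components, and then apply Lemma \ref{lem:zero}.
We obtain a finite factor $W$ with a cocycle $h'$ whose lift is equivalent to $f$.
Fix $o\in W$ with stabiliser $T_o$, and elements $\sigma_w$ with $\sigma_wo=w$ and $\sigma_o=\mathbf 1_T$.
The cohomologous cocycle
\[
h(\tau,w)=h'(\tau,w)+h'(\sigma_w,o)-h'(\sigma_{\tau w},o)=h'(\sigma_{\tau w}^{-1}\tau\sigma_w,o)
\]
takes values in the closed subgroup $H=\overline{h'(T_o,o)}$, and $E(h)=H$.
Rescaling $h$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $\pi:X\to W$ be a homomorphism of distal minimal flows, let $H$ be a closed subgroup of $\R$, let $h:T\times W\to H$ be transitive, and put $k=h\circ\pi$.
There are a distal minimal $H$-flow $(M,\phi)$ and a continuous open map $p:X\to M$ such that $(\pi,p)$ is a homomorphism onto $W\times_hM$ and
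\begin{equation}\label{eq:Gk}
\Gamma_k=\{(x,y,t):t\in H,\ p(y)=\phi^tp(x)\}.
\end{equation}
\end{proposition}

\begin{proof}
The relation $Q=\{(x,y):\pi x=\pi y,\ (x,y,0)\in\Gamma_k\}$ is closed, reflexive, symmetric and, by Lemma \ref{lem:basic}(i), invariant.
Let $(x,y),(x,z)\in Q$.
The orbit closure of $(x,y,z)$ contains a triple $(x',y',z')$ with $x'$ generic for $k$, and then $(y',z')\in Q$ by Lemma \ref{lem:basic}(ii).
This orbit closure is minimal, so $(y,z)\in Q$.
Thus $Y=X/Q$ is a factor, with homomorphisms $\theta:X\to Y$ and $\rho:Y\to W$.
Put $l=h\circ\rho$.
Since $\Gamma_l$ is the image of $\Gamma_k$,
\begin{equation}\label{eq:rigid}
(y,y',0)\in\Gamma_l,\ \rho y=\rho y'\ \Longrightarrow\ y=y'.
\end{equation}

Fix $w_0$ generic for $h$, put $M=\rho^{-1}(w_0)$, and let $C_m=\oc_l(m,0)$ for $m\in M$.
By compactness of $Y$, each $C_m$ projects onto $W\times H$.
If $(y,t)\in\D_l(m,0)$, choose $(y',t)\in C_m$ with $\rho y'=\rho y$.
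Lemma \ref{lem:basic}(ii) and \eqref{eq:rigid} give $y=y'$.
Hence $C_m=\D_l(m,0)$, and this set has exactly one point $\Phi(m,w,t)$ over each $(w,t)$.
As $\Gamma_l$ is closed and $Y$ is compact, $\Phi:M\times W\times H\to Y\times H$ is continuous.

Given $(w,t)$, choose $\tau_n$ with $(\tau_nw_0,h(\tau_n,w_0))\to(w,t)$.
Then $\tau_nm$ converges to the first coordinate of $\Phi(m,w,t)$ for every $m$, so $\Phi$ is injective by distality.
If $\rho y=w$, the openness of $\rho$ gives $m_n\in M$ with $\tau_nm_n\to y$.
A cluster point $m$ of this sequence satisfies $(m,y,t)\in\Gamma_l$, so $\Phi$ is onto.
Being proper, $\Phi$ is a homeomorphism.

The sets $C_m$ are therefore the fibres of a continuous invariant map $P:Y\times H\to M$, and by Lemma \ref{lem:basic}(ii) they are exactly the prolongations.
Translations permute prolongations, so $\phi^tm=P(m,-t)$ defines an $H$-flow with $P\circ R_t=\phi^t\circ P$.
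Put $p_Y(y)=P(y,0)$.
Then $P(y,t)=\phi^{-t}p_Y(y)$, whence
\[
\Gamma_l=\{(y,y',t):p_Y(y')=\phi^tp_Y(y)\}.
\]
In particular, the homeomorphism $(\rho,p_Y)$ is an isomorphism of $Y$ onto $W\times_hM$.
The flow $M$ is minimal because $Y$ is.
It is distal because $Y$ is distal and $h(T,w_0)$ is dense in $H$.

The map $p=p_Y\circ\theta$ is open, and the inclusion ``$\subset$'' in \eqref{eq:Gk} is clear.
Let $x$ be generic for $k$ with $\theta x$ generic for $l$; such points are residual since $\theta$ is open.
Then $\oc_k(x,0)$ contains $\theta^{-1}(\theta x)\times\{0\}$, and hence the full preimage of the orbit of $(\theta x,0)$.
By openness it contains the preimage of $\oc_l(\theta x,0)$, which is $\{(y,t):p(y)=\phi^tp(x)\}$.
For an arbitrary triple with $p(y)=\phi^tp(x)$, choose such points $x_n\to x$, and then $y_n\to y$ with $p(y_n)=\phi^tp(x_n)$.
It follows that $(x,y,t)\in\Gamma_k$.
\end{proof}

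\begin{proposition}\label{prop:pert}
In the setting of Proposition \ref{prop:lift}, let $f$ be a real cocycle of $X$ with $f\preceq k$.
Then there are a real cocycle $g$ of $(M,\phi)$ and a continuous function $b:X\to\R$ with
\[
f(\tau,x)=g(k(\tau,x),p(x))+b(\tau x)-b(x).
\]
\end{proposition}

\begin{proof}
Let $\hat\Gamma$ be the closure of $\{(x,\tau x,k(\tau,x),f(\tau,x))\}$ in $X^2\times H\times[-\infty,\infty]$.
It projects onto $\Gamma_k$, and it has the invariance properties of Lemma \ref{lem:basic}(i).
Denote its fibre over $(x,y,t)\in\Gamma_k$ by $F(x,y,t)$, and call the triple \emph{good} if this fibre is a single real number.
We show in four stages that all triples are good.

(a) Let $x$ lie in the residual set which Fact \ref{fact:gen} provides for $\hat\Gamma$.
Since $f\preceq k$, each $F(x,y,t)$ is a bounded set of reals.
If it contains $c$ and $c'$, then $(0,c-c')$ lies in the group $E((k,f))$ by Lemma \ref{lem:basic}(ii).
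So the bounded set $F(x,x,0)$ contains $\Z(c-c')$, and $c=c'$.

(b) Let $\pi x=\pi y$.
Then $F(\tau x,\tau y,t)=F(x,y,t)+f(\tau,y)-f(\tau,x)$.
Choose $\tau_n$ such that $\tau_n(x,y)\to(x',y')$ with $x'$ as in (a), and such that $f(\tau_n,y)-f(\tau_n,x)$ converges in $[-\infty,\infty]$.
If $F(x,y,t)$ contained an infinite value or two reals, the same would hold for $F(x',y',t)$, contradicting (a).

(c) Let $\pi x=w_0$.
Since $(w_0,0)$ has a dense orbit and $f\preceq k$, there are $\tau_n$ such that $(\tau_nx,k(\tau_n,x),f(\tau_n,x))$ converges to some $(y',t,c')$ with $\pi y'=\pi y$ and $c'\in\R$.
By invariance $F(x,y,t)-c'\subset F(y',y,0)$, and (b) shows that $(x,y,t)$ is good.

(d) Let $(z,x,s),(x,y,t)\in\Gamma_k$, the first triple being good.
We claim that
\begin{equation}\label{eq:add}
F(z,x,s)+F(x,y,t)\subset F(z,y,s+t).
\end{equation}
Given $c\in F(x,y,t)$, choose $\tau_n\in T$ and points $x_n$ generic for $k$ with
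\[
(x_n,\tau_nx_n,k(\tau_n,x_n),f(\tau_n,x_n))\to(x,y,t,c).
\]
By \eqref{eq:Gk}, the openness of $p$, and the genericity of $x_n$, there are $\sigma_n$ with $z_n=\sigma_nx_n\to z$ and $k(\sigma_n,x_n)\to-s$.
As $(z,x,s)$ is good, $f(\sigma_n^{-1},z_n)\to F(z,x,s)$.
Thus $f(\tau_n\sigma_n^{-1},z_n)\to F(z,x,s)+c$, which proves \eqref{eq:add}.
For any $(x,y,t)\in\Gamma_k$ we may take $s=0$ and $z$ with $(\pi z,p(z))=(w_0,p(x))$.
Then (c) and \eqref{eq:add} show that $(x,y,t)$ is good.

Hence $F$ is a real function on $\Gamma_k$.
It is continuous, since its graph is closed in $\Gamma_k\times[-\infty,\infty]$, and it is additive by \eqref{eq:add}.
Take a relatively invariant measure for $(\pi,p)$, let $\lambda_m$ be its member over $(w_0,m)$, and define a continuous function by
\[
b(x)=\int F(z,x,0)\,d\lambda_{p(x)}(z).
\]
If $p(x)=p(y)$, then $b(y)-b(x)=F(x,y,0)$.
The additive function $F(x,y,t)-b(y)+b(x)$ therefore vanishes for $t=0$, and so it has the form $g(t,p(x))$.
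Additivity is the cocycle identity for $g$.
The map $(x,y,t)\mapsto(t,p(x))$ from $\Gamma_k$ onto $H\times M$ is proper, so $g$ is continuous.
Finally, $F(x,\tau x,k(\tau,x))=f(\tau,x)$.
\end{proof}

The last lemma is a version of a classical averaging argument.

\begin{lemma}\label{lem:pos}
Let $H$ be $\Z$ or $\R$, and let $g$ be a real cocycle of a minimal $H$-flow $(M,\phi)$ with $|g(t,m)|\to\infty$ as $t\to+\infty$ for every $m$.
Then $g$ or $-g$ is cohomologous to a positive cocycle.
\end{lemma}

\begin{proof}
Since $g$ is bounded for $|t|\leq1$, each function $g(\cdot,m)$ tends to $+\infty$ or to $-\infty$.
By Baire's theorem, after replacing $g$ by $-g$ if necessary, there are a non-empty open set $U$ and $n\geq1$ with $g(t,m)\geq1$ for all $m\in U$ and $t\geq n$.
By minimality there is $J$ such that every orbit segment of length $J$ meets $U$.
So every forward orbit visits $U$ at times $t_0<t_1<\cdots$ with $t_0\leq J$ and $n\leq t_{i+1}-t_i\leq n+J$.
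It follows that $g(t,m)\to+\infty$ uniformly in $m$.

Choose a positive integer $L$ with $v=g(L,\cdot)/L>0$, and put $u(m)=L^{-1}\int_0^Lg(s,m)\,ds$.
The cocycle identity gives
\[
\int_0^tv(\phi^sm)\,ds=\frac1L\int_0^L\bigl(g(s+t,m)-g(s,m)\bigr)\,ds=g(t,m)+u(\phi^tm)-u(m).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the structure theorem]
Propositions \ref{prop:desc}, \ref{prop:lift} and \ref{prop:pert} provide $H$, $W$, $h$, $M$, $p$, $g$ and $b$.
Since $f$ is not a coboundary, $H\neq\{0\}$.

Given $m\in M$, choose $x$ with $(\pi x,p(x))=(w_0,m)$.
Suppose that $g(t_n,m)$ is bounded for a sequence $t_n\to+\infty$, and choose $\tau_n$ with $h(\tau_n,w_0)-t_n\to0$.
Then $f(\tau_n,x)$ is bounded while $k(\tau_n,x)$ is not, contradicting $k\preceq f$.
Hence Lemma \ref{lem:pos} applies.

If $g$ is cohomologous to $-V$ with $V$ positive, replace $h$ by $-h$ and $\phi^t$ by $\phi^{-t}$; note that $-V(-t,m)$ is a positive cocycle of the reversed flow.
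After absorbing the transfer function into $b$, we obtain \eqref{eq:main} in either case.
The continuous map
\[
(x,y,t)\mapsto(x,y,V(t,p(x))+b(y)-b(x))
\]
is proper, because $|V(t,m)|\geq|t|\min v$.
It therefore maps $\Gamma_k$ onto $\Gamma_f$, and \eqref{eq:prol} follows from \eqref{eq:Gk}.
\end{proof}

\begin{remark}
In this section compact generation was used only in Fact \ref{fact:tower} and Lemma \ref{lem:zero}.
The structure theorem thus holds for an arbitrary group $T$ whenever $X$ has a tower as in Fact \ref{fact:tower} with $X_1$ connected.
\end{remark}

\section{Construction of the planar counterexample}

We identify $\R^2$ with $\mathbb C$.
The cocycle will be the displacement along a plane curve which almost touches itself at infinitely many scales.
It comes from a cocycle of Euclidean motions, a continuous time version of the cylindrical vortices of \cite{CNP}.

For a continuous function $\theta:\R\to\R$ and $s<t$ put
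\[
A_\theta(s,t)=\int_s^te^{i(\theta(u)-\theta(s))}\,du .
\]
If $\theta'-\theta$ is $\varepsilon$-Lipschitz, then
\begin{equation}\label{eq:lip}
|A_{\theta'}(s,t)-A_\theta(s,t)|\leq\varepsilon(t-s)^2,
\end{equation}
and if $\theta$ has period $q$, then
\begin{equation}\label{eq:drift}
|A_\theta(s,t)|\geq\lfloor(t-s)/q\rfloor\,|A_\theta(0,q)|-q .
\end{equation}
Call $\theta$ \emph{admissible} if it has a positive integer period, $\theta(0)=0$, and $\inf_{t-s\geq2}|A_\theta(s,t)|>1$.
The zero function is admissible.

\begin{lemma}\label{lem:bend}
Let $\theta$ be admissible and $\varepsilon>0$.
There are $s<t$ and admissible functions $\theta^0,\theta^1$ such that $\theta^0-\theta$ and $\theta^1-\theta$ are $\varepsilon$-Lipschitz and
\[
|A_{\theta^0}(s,t)|=2,\qquad|A_{\theta^1}(s,t)-A_{\theta^0}(s,t)|=1/2 .
\]
\end{lemma}

\begin{proof}
Let $q\geq2$ be an integer period of $\theta$.
By \eqref{eq:drift} there is $L\geq2$ with $|A_\theta(s,t)|\geq3$ for $t-s\geq L$.
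For $Q=nq\geq L$ with an integer $n\geq2$, and for $0\leq\lambda\leq1$, put
\[
\vartheta_\lambda(u)=\theta(u)+2\pi\lambda Q^{-1}\operatorname{dist}(u,2Q\Z).
\]
By \eqref{eq:lip} we can fix $n$ so large that $2\pi/Q\leq\varepsilon$ and the infimum of $|A_{\vartheta_\lambda}(s,t)|$ over $2\leq t-s\leq L$ and all $\lambda$ exceeds $1$.

Let $\gamma(\lambda)=\inf_{t-s\geq L}|A_{\vartheta_\lambda}(s,t)|$ and $\Delta(\lambda)=|A_{\vartheta_\lambda}(0,2Q)|$.
Near a parameter with $\Delta>0$, periodicity and \eqref{eq:drift} show that $\gamma$ is a minimum over a fixed compact set of pairs $(s,t)$.
Since $0\leq\gamma\leq\Delta$ everywhere, $\gamma$ is continuous on $[0,1]$.
We have $\gamma(0)\geq3$, and $\gamma(1)=0$ because
\[
A_{\vartheta_1}(0,Q)=A_{\vartheta_1}(0,q)\sum_{j=0}^{n-1}e^{2\pi ij/n}=0 .
\]
Let $\lambda_0$ be the least parameter with $\gamma(\lambda_0)=2$, and let this value be attained at $(s,t)$.
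All $\vartheta_\lambda$ with $\lambda\leq\lambda_0$ are admissible.
As $|A_{\vartheta_0}(s,t)|\geq3$, some $\lambda_1<\lambda_0$ satisfies $|A_{\vartheta_{\lambda_1}}(s,t)-A_{\vartheta_{\lambda_0}}(s,t)|=1/2$.
Take $\theta^0=\vartheta_{\lambda_0}$ and $\theta^1=\vartheta_{\lambda_1}$.
\end{proof}

\begin{proof}[Proof of the planar counterexample]
Regard $\R$ as a dense subgroup of the solenoid $\Sigma=\varprojlim\R/n!\Z$, and fix a metric on the compact space $\Xi=\Sigma\times\Sigma\times\{a\in\mathbb C:|a|=2\}$.
Start with $\theta_1=0$.
At stage $j$ choose $0<\varepsilon_j\leq2^{-j-4}$ with $\varepsilon_j(t_l-s_l)^2\leq2^{-j-4}$ for all $l<j$.
Lemma \ref{lem:bend}, applied to $\theta_j$ and $\varepsilon_j$, gives $s_j$, $t_j$, $\theta_j^0$, $\theta_j^1$, and thus a point
\[
\xi_j=(s_j,t_j,A_{\theta_j^0}(s_j,t_j))\in\Xi .
\]
Put $e_1=0$.
For $j>1$ put $e_j=1-e_l$, where $\xi_l$ is a point nearest to $\xi_j$ among $\xi_1,\dots,\xi_{j-1}$.
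Continue with $\theta_{j+1}=\theta_j^{e_j}$.
Since $\Xi$ is compact, this rule produces pairs of indices $j,j'$ with $e_j=0$, $e_{j'}=1$, and $\xi_j,\xi_{j'}$ arbitrarily close.

The $\theta_j$ converge locally uniformly to a function $\theta$ with $|A_\theta(s,t)|\geq1$ for $t-s\geq2$.
By \eqref{eq:lip}, the numbers $a_j=A_\theta(s_j,t_j)$ satisfy
\begin{equation}\label{eq:err}
|a_j-A_{\theta_{j+1}}(s_j,t_j)|\leq1/32 .
\end{equation}
The increments $\theta_j(s+t)-\theta_j(s)$ have integer periods in $s$, and they converge uniformly for $s\in\R$ and bounded $t$.
Their limit therefore extends to a cocycle $\alpha(t,w)$ of the translation flow on $\Sigma$.
On $\Sigma\times\{z\in\mathbb C:|z|=1\}$ define a distal flow and a cocycle by
\[
\phi^t(w,z)=(w+t,ze^{i\alpha(t,w)}),\qquad g(t,(w,z))=z\int_0^te^{i\alpha(u,w)}\,du .
\]
Restrict both to the minimal set $M$ which is the closure of the orbit $m_s=(s,e^{i\theta(s)})$, $s\in\R$.
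We have $g(t-s,m_s)=e^{i\theta(s)}A_\theta(s,t)$, so $|g(t,m)|\geq1$ for all $m\in M$ and $|t|\geq2$.
An element $(m,m',a)\in\Gamma_g$ with $|a|<1$ is therefore of the form $(m,\phi^um,g(u,m))$.
Since the flow on $\Sigma$ is free, we obtain:
\begin{enumerate}
\item[($*$)] If $m,m'\in M$ lie over the same point of $\Sigma$ and $0<|a|<1$, then $(m,m',a)\notin\Gamma_g$.
\end{enumerate}

Take pairs $j,j'$ as above with $d(\xi_j,\xi_{j'})\to0$.
Along a subsequence, $(m_{s_j},m_{t_j},a_j)$ and $(m_{s_{j'}},m_{t_{j'}},a_{j'})$ converge to limits $((w,z),y,a)$ and $((w,z'),y',a')$, where $y$ and $y'$ lie over the same point of $\Sigma$.
Lemma \ref{lem:bend} and \eqref{eq:err} give $7/16\leq|a-a'|\leq9/16$.
Both $((w,z),y,za)$ and $((w,z'),y',z'a')$ belong to $\Gamma_g$.

Multiplication of the circle coordinate by $\zeta=z/z'$ commutes with the flow and multiplies $g$ by $\zeta$.
It maps $(w,z')$ to $(w,z)$, so it preserves the minimal set $M$.
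Hence $(y,za)$ and $(\zeta y',za')$ both lie in $\D_g((w,z),0)$.
By ($*$) neither lies in the prolongation of the other, and $g$ has a fork.

Finally, let $h$ be a transitive real cocycle of an irrational rotation.
Then $f(n,(x,m))=g(h(n,x),m)$ is a recurrent cocycle of the distal minimal $\Z$-flow $\T\times_hM$, and by \eqref{eq:rok} it has a fork as well.
\end{proof}

\end{document}
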